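# A short proof of Lieberman's gradient estimate for oblique derivative problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lieberman's global gradient estimate for nonuniformly elliptic quasilinear equations with a nonlinear oblique boundary condition of class $C^1$. One of his hypotheses turns out to be unnecessary. For the equations to which he applies the estimate, his implicitly defined auxiliary function can be replaced by an explicit quadratic function of the gradient, and no interior gradient bound is needed.

## 1. Introduction

We consider solutions $u\in C^2(\overline\Omega)$ of
$$a^{ij}(x,u,Du)D_{ij}u+a(x,u,Du)=0\ \text{ in }\Omega,\qquad b(x,u,Du)=0\ \text{ on }\partial\Omega. \tag{1}$$

**Known results.** Serrin [S] found general structure conditions under which Bernstein's method bounds $Du$ in the interior. Bounds up to the boundary for (1) are due to Lieberman and Trudinger [LT] for uniformly elliptic equations, and to Lieberman [L1] for equations modelled on $a^{ij}=\delta^{ij}+p_ip_j$. The general estimate under conditions of Serrin's type is Theorem 5.1 of Lieberman's paper [L]. It is the central result there, and the variants in [L] (small oscillation, local, parabolic) are obtained by modifying its proof.

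I know of no shorter published proof of that theorem. According to its abstract, the later article [L3] also treats the capillary equation. I have not seen its text, and all comparisons below are with [L].

The proof in [L] uses the function $|p'|^2+\varepsilon N^2$. Here $p'$ is the tangential gradient, and $N$ is an implicit regularization of the boundary condition that goes back to Dong [D] and Lieberman [L2]. The derivatives of $N$ are bounded by estimating some forty integrals. The proof then changes the dependent variable, solves a Riccati equation, and adds a nonlinear barrier.

**What is new.** We prove Theorem 5.1 of [L] in full, without using any result of [L].

1. One explicit weight replaces the change of variable, the Riccati equation and the barrier. The interior computation has four terms (§3). The hypothesis $|a|\le\mu_2\mathcal E$ of [L] is not needed.
2. If the hypothesis on the $x$-derivatives of the coefficients does not single out a direction, as in the applications in [L], then $N$ is not needed either. We freeze the boundary condition at one extremal point (§4.1).
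3. In its literal form, the theorem mentions $N$ in a hypothesis. To cover that form we need just one estimate for $N$, which we obtain by scaling (§4.2).

The tangential gradient is used as in [LT], and the multipliers $r,s$ below are Serrin's. Placing a barrier at the boundary maximum of a tangential quantity is a device from second derivative estimates; see for example Urbas [U]. The quadratic penalty in §4.1 is the one familiar from sup-convolution.

We quote two standard facts about linear uniformly elliptic operators $L=a^{ij}D_{ij}+b^iD_i$ with bounded coefficients.

* If the coefficients and $Lf$ are $C^1$ and $f\in C^2$, then $f\in W^{3,q}_{\rm loc}$ for all $q<\infty$ [GT, Theorem 9.19].
* If $f\in W^{2,n}_{\rm loc}$ and $Lf>0$ a.e., then $f$ has no interior local maximum [GT, Theorem 9.6].

## 2. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded $C^3$ domain. Choose $R_0$ so that the signed distance $d$ to $\partial\Omega$, positive inside, is $C^3$ on $\{|d|<R_0\}$. Truncate $d$ smoothly above the value $R_0/2$, so that $d\in C^3(\overline\Omega)$ and $\gamma=Dd$ satisfies $|\gamma|\le1$. Put
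$$\Pi=I-\gamma\otimes\gamma,\quad p'=\Pi p,\quad p_\gamma=p\cdot\gamma,\quad v=\sqrt{1+|p|^2},\quad v'=\sqrt{1+|p'|^2}.$$

The coefficients $a^{ij},a$ are $C^1$ in $(x,z,p)$. The matrix $[a^{ij}]$ is symmetric and positive definite, with largest eigenvalue $\Lambda$. Put
$$\mathcal E=a^{ij}p_ip_j,\qquad \|\eta\|^2=a^{ij}\eta_{il}\eta_{jl},\qquad \delta_1=p\cdot\partial_p,\qquad \delta_\xi=\partial_z+\xi\cdot\partial_x .$$

Growth is measured by two positive functions $\mu$ and $k$ on $[1,\infty)$. We assume that $\mu$ is nonincreasing, that $\sigma\mu(\sigma)$ is nondecreasing, that $k\in C^2$, and that
$$k\ge 4/R_0,\qquad 0\le\sigma k'\le k,\qquad \sigma^2|k''|\le3k,\qquad \lim_{\sigma\to\infty}k(\sigma)\mu(\sigma)=0. \tag{2}$$
So $k$ and $1/\mu$ are nondecreasing, and they grow by at most a factor $c$ when the argument is multiplied by $c\ge1$.

In the hypotheses, $\mu=\mu(v)$, and $o(\cdot)$ refers to $v\to\infty$, uniformly in the other variables.

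**The boundary condition.** The function $b$ is $C^1$ for $v\ge\tau_0$, where $\tau_0\ge1$, and $b(x,z,p+\sigma\gamma)$ has the sign of $\sigma$ for large $|\sigma|$. Write $b_\gamma=b_p\cdot\gamma$ and $\delta_2b=b_z+p'\cdot b_x/|p'|^2$. On $\Sigma=\{b=0,\ v\ge\tau_0\}$ we assume $b_\gamma>0$ and
$$|b_p|\le\beta_0b_\gamma,\quad |p_\gamma|\le c_0v',\quad |b_z|\le\beta_1vb_\gamma,\quad |b_x|\le k(v)vb_\gamma, \tag{B1}$$
$$\delta_1b\le o(1/\mu)\,b_\gamma,\qquad \delta_2b\le o(1/\mu)\,b_\gamma. \tag{B2}$$

**The equation.** Let $r,s$ be functions of $(x,z,p)$, and let $B\ge0$ be a constant. For large $v$ and all symmetric matrices $\eta$, consider the conditions
$$\Lambda\le\mu^2\mathcal E,\qquad |a^{ij}_p\eta_{ij}|\le\mu\,\mathcal E^{1/2}\|\eta\|/v,\qquad |a_p|\le\mu\mathcal E, \tag{A1}$$
$$|(\delta_1+r+1)a^{ij}\eta_{ij}|\le o(1)\,\mathcal E^{1/2}\|\eta\|/v,\qquad |(\delta_1+r)a|\le B\mathcal E, \tag{A2}$$
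$$(\delta_\xi+s)a^{ij}\eta_{ij}\le o(1)\,\mathcal E^{1/2}\|\eta\|/v,\qquad (\delta_\xi+s)a\le o(1)\,\mathcal E. \tag{A3}$$
To say for which $\xi$ Lieberman assumes (A3), we need two definitions.

**The graph $g$.** There are a constant $\tau_1$ and a $C^1$ function $g$ on $\{|d|\le R_0/2\}\times\mathbb R\times\mathbb R^n$ such that $p_\gamma=g$ on $\Sigma\cap\{v\ge\tau_1\}$ and
$$g(x,z,p)=g(x,z,p'),\qquad |g|+|g_z|\le Cv',\qquad |g_p|\le C,\qquad |g_x|\le Ck(v)v. \tag{3}$$

Indeed, let $x\in\partial\Omega$ and $|p'|>\tau_0$. The function $\sigma\mapsto b(x,z,p'+\sigma\gamma)$ changes sign and has positive derivative at each zero, so it has exactly one zero $g$. Implicit differentiation and (B1) give (3). Multiply $g$ by a cutoff in $|p'|$ that vanishes below $2\tau_0$ and equals $1$ above $3\tau_0$. Then extend it to be constant in $x$ along normals. Both operations preserve (3). Finally, $\tau_1$ exists because $v\le(1+c_0)v'$ on $\Sigma$.

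Any $g$ with these properties may be used below.

**Lieberman's function $N$.** Fix $\alpha_1\in(0,1)$, $\alpha_2,\alpha_3>0$, and a smooth probability density $\varphi$ supported in the unit ball of $\mathbb R^n\times\mathbb R\times\mathbb R^n$. For $0\le d\le R_0/4$ and $\lambda\in\mathbb R$, put $V=\sqrt{v^2+\lambda^2}$, $V'=\sqrt{v'^2+\lambda^2}$ and
$$\tilde g(x,z,p,\lambda)=\int g\Big(x+\frac{\alpha_1\lambda y_1}{k(V)V},\ z+\frac{\alpha_2\lambda y_2}{V'},\ p+\alpha_3\lambda y_3\Big)\varphi(y)\,dy. \tag{4}$$
For small $\varepsilon>0$, define $N$ by $N=p_\gamma-\tilde g(x,z,p,\sqrt\varepsilon N)$, and put $\nu_1=p'+\varepsilon NN_p$. We check in §4.2 that $N$ is well defined and $C^1$.

**Theorem.** *Let $u\in C^2(\overline\Omega)$ solve (1). Assume the conditions on $b$ above, (A1), (A2), and one of the following.*

**(L)** *For each small $\varepsilon>0$, (A3) holds in $\{0<d<R_0/4\}$ with $\xi=\nu_1/(p\cdot\nu_1)$. The functions $r,s$, the thresholds and the rates in (A2) and (A3) may depend on $\varepsilon$, but $B$ may not.*

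**(I)** *For each $H>0$, (A3) holds uniformly over all $\xi$ with $\xi\cdot p=1$ and $|\xi||p|\le H$.*

*Then $\sup_\Omega|Du|$ is bounded in terms of $\Omega$, the data in the hypotheses, $\operatorname{osc}u$ and, in case (L) only, $\sup_{\{d\ge R_0/4\}}|Du|$.*

Case (L) is Theorem 5.1 of [L] without the assumption $|a|\le\mu_2\mathcal E$. In the notation of [L],
$$\mu=\tilde\mu_*,\qquad k(\sigma)=\sigma\theta_x(\sigma)=4(1+c_0)\beta_0/R_0+(1+c_0)^2\sigma\varepsilon_x(\sigma).$$
The derivative bounds in (2) hold because $\theta_x$ is "$*$-decreasing". The conditions on $a$ in (A2) and (A3) say that $B'_\infty$ is uniformly bounded and that $C_\infty\le0$. We have corrected evident misprints: in [L], $\gamma$ should be the inner normal, $\Gamma(M_0)$ should be $\{|p|\ge M_0\}$, and the quadratic form in $\eta$ should be $\|\eta\|^2$.

Hypothesis (I) is more restrictive than (L), but it does not mention $N$. It holds if (A3) holds with $\xi=0$ and
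$$|a_x|=o(v\mathcal E),\qquad |a^{ij}_x\eta_{ij}|\le o(1)\,\mathcal E^{1/2}\|\eta\|.$$
This covers the false mean curvature equation and its generalization in [L, §§7.5–7.6].

## 3. The maximum principle argument

Let $U=\Omega$ in case (I) and $U=\{0<d<R_0/4\}$ in case (L). We choose first a small $\varepsilon$ and then a large level $M$.

Constants $C$, and those implied by $O(\cdot)$, depend only on the data and $\operatorname{osc}u$. Constants $C_\varepsilon$ may also depend on $\varepsilon$. None depends on $M$. From now on, $o(\cdot)$ refers to $M\to\infty$ with $\varepsilon$ fixed.

Put $|P|_\varepsilon^2=|P'|^2+\varepsilon P_\gamma^2$ and $\rho=|p|_\varepsilon$. Then
$$\tfrac12\sqrt\varepsilon\,|P|\le|P|_\varepsilon\le|P|. \tag{5}$$

Call a $C^2$ function $W(x,z,p)$ *admissible* if the following holds for $x\in\overline U$ and $z\in u(\overline\Omega)$. Where $\rho\le M/2$, we have $W<M^2$. Where $\rho\ge M/2$, we have, for all $Y=(X,Z,P)$,
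$$\tfrac12\rho^2\le W\le2\rho^2,\qquad \rho^2\le p\cdot W_p\le3\rho^2,\qquad |W_p|\le C\rho, \tag{W1}$$
$$|W_x|\le C_\varepsilon k(v)\rho^2,\qquad |W_z|\le C\sqrt\varepsilon\,\rho^2, \tag{W2}$$
$$D^2W[Y,Y]\ge\tfrac12|P|_\varepsilon^2-\rho^2\big(C\sqrt\varepsilon\,Z^2+C_\varepsilon k(v)^2|X|^2\big). \tag{W3}$$

In case (L) we use only $W=|p'|^2+\varepsilon N^2$, for which $W_p=2\nu_1$. In case (I), (W1) and (5) give $|W_p||p|\le C_\varepsilon\,p\cdot W_p$. So in both cases (A3) holds with $\xi=W_p/(p\cdot W_p)$.

By (B2), and since $\mu\to0$, there is a positive nonincreasing function $\omega\to0$ such that
$$\max\{b_\gamma,\delta_1b,\delta_2b\}\le\frac{\omega(v)}{\mu(v)}\,b_\gamma\quad\text{on }\Sigma\text{ for large }v.$$
Put $\kappa=\sqrt{\omega(M)}/\mu(M)$. Then
$$\kappa\mu(v)=o(1)\quad\text{for } v\ge M/2, \tag{6}$$
$$\max\{b_\gamma,\delta_1b,\delta_2b\}\le o(\kappa)\,b_\gamma\quad\text{on }\Sigma\cap\{M\le v\le CM\}. \tag{7}$$

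Our weight is
$$h=2-e^{-K(u-\min u)}+e^{-\kappa d},\qquad K=B+1.$$
It satisfies $1\le h\le3$, and its values on $\partial\Omega$ do not depend on $M$. Write $w=W(x,u,Du)$ and $T=|(Du)'|^2$.

**Lemma 1.** *Let $\varepsilon$ be small, $M$ large and $W$ admissible. Then $w/h$ has no local maximum at a point of $U$ where $w\ge M^2$.*

*Proof.* At such a point $v\ge\rho>M/2$. Let $F=a^{ij}(x,z,p)\eta_{ij}+a(x,z,p)$. We evaluate $F$ and its partial derivatives at $(x,z,p,\eta)=(x,u,Du,D^2u)$, so that $F=0$. Put
$$L=a^{ij}D_{ij}+F_p\cdot D,\qquad \mathcal S=\|D^2u\|^2/v^2,\qquad \Theta=\mathcal E+\mathcal S>0 .$$
Since $u\in W^{3,q}_{\rm loc}$, we may differentiate the equation, which gives $L(Du)=-F_x-F_z\,Du$. Conditions (A1), (A2) and (A3) now give, in turn,
$$|F_p|\le2\mu\Theta,$$
$$|Lu|=|a^{ij}D_{ij}u+(\delta_1+r)F|\le B\mathcal E+o(1)\Theta,$$
$$W_p\cdot L(Du)=-(p\cdot W_p)(\delta_\xi+s)F\ge-o(1)\rho^2\Theta .$$

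Let $X_1,\dots,X_n$ be the columns of $[a^{ij}]^{1/2}$, and put
$$Y_l=(X_l,Z_l,P_l)=(X_l,\ Du\cdot X_l,\ D^2u\,X_l).$$
The chain rule reads
$$Lw=W_x\cdot F_p+W_z\,Lu+W_p\cdot L(Du)+\sum_lD^2W[Y_l,Y_l].$$
It holds a.e., and we identify $Lw$ with the right side, which is continuous. We have
$$\sum|X_l|^2\le n\mu^2\mathcal E,\qquad \sum Z_l^2=\mathcal E,\qquad \sum|P_l|^2=v^2\mathcal S\ge\rho^2\mathcal S.$$
Hence (W1)–(W3), (5) and $k\mu\to0$ give
$$\frac{Lw}{w}\ge\frac{\varepsilon}{16}\,\mathcal S-C\sqrt\varepsilon\,\mathcal E-o(1)\Theta. \tag{8}$$

By (6), $|Le^{-\kappa d}|\le C(\kappa^2+\kappa)\Lambda+\kappa|F_p|=o(1)\Theta$. Since $K=B+1$, it follows that
$$Lh=Ke^{-K(u-\min u)}(Lu-K\mathcal E)+Le^{-\kappa d}\le-e^{-K\operatorname{osc}u}\,\mathcal E+o(1)\Theta .$$

Fix $\varepsilon$ so that $C\sqrt\varepsilon\le\frac16e^{-K\operatorname{osc}u}$ in (8). For large $M$ we get
$$\frac{Lw}{w}-\frac{Lh}{h}\ge\frac\varepsilon{16}\,\mathcal S+\frac16e^{-K\operatorname{osc}u}\,\mathcal E-o(1)\Theta>0 .$$
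Suppose $w/h$ had a local maximum at the point, with value $c$. Then $w-ch$ would have a local maximum there, while $L(w-ch)>0$ nearby. This is impossible. ∎

**Lemma 2.** *If $M$ is large and $T=M^2h$ at a point of $\partial\Omega$, then $b_p\cdot D(T-M^2h)>0$ at that point.*

*Proof.* At the point we have $M\le|p'|\le2M$, so $M\le v\le CM$ by (B1). Differentiating the boundary condition along the tangent vector $p'$ gives $D^2u[b_p,p']=-|p'|^2\delta_2b$. Hence (B1) and (7) give
$$b_p\cdot DT\ge-2|p'|^2\delta_2b-Cv^2b_\gamma\ge-o(\kappa)M^2b_\gamma,$$
$$b_p\cdot Dh=Ke^{-K(u-\min u)}\delta_1b-\kappa b_\gamma\le-(1-o(1))\,\kappa b_\gamma .$$
Subtract $M^2$ times the second inequality from the first. ∎

Let $m^2=\max_{\partial\Omega}T/h$, attained at $x_0$. We say that $W$ *fits the boundary* if:

* $w\le T$ at every point of $\partial\Omega$ where $v\ge\tau_1$;
* if $x_0$ is such a point, then $w-T$ vanishes at $x_0$ together with its gradient.

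**Proposition 3.** *Suppose that for each small $\varepsilon$ and each large $M\ge m$ there is an admissible $W$ that fits the boundary. Then the conclusion of the Theorem holds.*

*Proof.* Fix $\varepsilon$ as in Lemma 1. Choose $M_1\ge2\tau_1$ so large that the supposition and both lemmas apply for $M\ge M_1$. In case (L), also require $M_1\ge2\sup_{\{d\ge R_0/4\}}|Du|$. Take $M=\max\{m,M_1\}$.

We claim that $w\le M^2h$ on $\overline U$. If not, then at a maximum point of $w/h$ we have $w>M^2h$, and hence $|Du|\ge\rho>M/2$. This point is not in $U$, by Lemma 1. It is not on $\partial U\setminus\partial\Omega$, by the choice of $M_1$. It is not on $\partial\Omega$, because there we would have $w\le T\le M^2h$. This proves the claim.

Suppose $M=m$. Then $w-M^2h$ attains its maximum $0$ at $x_0$. Since $b_p$ points into $\Omega$,
$$b_p\cdot D(T-M^2h)=b_p\cdot D(w-M^2h)\le0\quad\text{at }x_0,$$
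contrary to Lemma 2. So $M=M_1$ and $w\le3M_1^2$. By (W1) and (5), $|Du|\le5M_1/\sqrt\varepsilon$ on $\overline U$. ∎

## 4. The choice of $W$

In both cases $W$ will be a small perturbation of $\rho^2$. Dots denote derivatives along a straight line with velocity $Y=(X,Z,P)$. Put
$$|Y|_*=\varepsilon^{-1/2}k(v)|X|+|Z|+|P|_\varepsilon/\rho .$$
Write $f=O_2(A)$ if $|f|+|\dot f|+|\ddot f|\le CA$ whenever $|Y|_*\le1$. Such bounds multiply under products. When $|Y|_*\le1$, (5) gives $|X|(|p|+|P|)\le C\rho$. Therefore
$$p'=O_2(\rho),\qquad t:=\sqrt\varepsilon\,p_\gamma=O_2(\rho). \tag{9}$$

**Lemma 4.** *Let $W=\rho^2+\Psi$ be $C^2$. Suppose that $|\Psi|\le C\sqrt\varepsilon M^2$ where $\rho\le M/2$, and that $\Psi=O_2(\sqrt\varepsilon\rho^2)$ where $\rho\ge M/2$. Then $W$ is admissible if $\varepsilon$ is small.*

*Proof.* Where $\rho\le M/2$, we have $W\le(\frac14+C\sqrt\varepsilon)M^2<M^2$. Elsewhere,
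$$(\rho^2)^{\cdot}=2p'\cdot P'+2\varepsilon p_\gamma P_\gamma+O(|X||p|^2),$$
$$(\rho^2)^{\cdot\cdot}=2|P|_\varepsilon^2+O\big(|X||p||P|+|X|^2|p|^2\big)\ge|P|_\varepsilon^2-C_\varepsilon\rho^2|X|^2 .$$
Adding $|\dot\Psi|\le C\sqrt\varepsilon\rho^2|Y|_*$ and $|\ddot\Psi|\le C\sqrt\varepsilon\rho^2|Y|_*^2$ gives (W1)–(W3). ∎

The next two subsections are independent of each other.

### 4.1 Case (I): freezing the boundary condition

Let $z_0$, $q_0$ and $g_0$ be the values of $u$, $(Du)'$ and $g(x,u,Du)$ at $x_0$. For $M\ge\max\{m,2\}$ define
$$\Delta=|p'-q_0|^2+M^2(z-z_0)^2+M^2\big(1-e^{-k(M)^2|x-x_0|^2}\big),$$
$$W=|p'|^2+\varepsilon\big[(p_\gamma-g_0)^2-C_0\Delta\big],$$
where $C_0$ is chosen next.

*$W$ fits the boundary.* Let $x\in\partial\Omega$, $z=u(x)$ and $p=Du(x)$. Then $|p'|,|q_0|\le2M$, so $|g|,|g_0|\le CM$. If $k(M)|x-x_0|\le1$, the segment from $(x_0,z_0,q_0)$ to $(x,z,p')$ lies in the domain of $g$, and (3) gives
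$$|g-g_0|\le C\big(|p'-q_0|+M|z-z_0|+Mk(M)|x-x_0|\big).$$
Otherwise $\Delta\ge M^2/2$. In either case $(g-g_0)^2\le C_0\Delta$, for a constant $C_0$ depending only on the data.

Where $v\ge\tau_1$ we have $p_\gamma=g$, so $w\le T$. If $v\ge\tau_1$ at $x_0$, then $(p_\gamma-g_0)^2$ and $\Delta$ both vanish there together with their gradients.

*$W$ is admissible.* We have
$$\Psi=-2\sqrt\varepsilon\,g_0t+\varepsilon g_0^2-\varepsilon C_0\Delta.$$
Where $\rho\le M/2$, this is $O(\sqrt\varepsilon M^2)$. Where $\rho\ge M/2$, we have $|g_0|+|q_0|+M\le C\rho$ and $k(M)\le2k(v)$. Then (9) gives $\Delta=O_2(\rho^2)$ and $\Psi=O_2(\sqrt\varepsilon\rho^2)$.

Lemma 4 and Proposition 3 prove case (I). ∎

### 4.2 Case (L): scaling

We first bound $\tilde g$. Write $\zeta=(x,z,p,\lambda)$. For a velocity $\dot\zeta=(X,Z,P,\dot\lambda)$ put
$$[\dot\zeta]=k(V)V|X|+V'|Z|+|P'|+\frac{|\lambda|}{V}|P_\gamma|+|\dot\lambda| .$$

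**Lemma 5.** *The function $\tilde g$ is $C^1$, and it is $C^2$ where $\lambda\ne0$. It satisfies*
$$|\tilde g|\le CV',\qquad |D\tilde g\cdot\dot\zeta|\le C[\dot\zeta],\qquad |\lambda\,D^2\tilde g[\dot\zeta,\dot\zeta]|\le C[\dot\zeta]^2 .$$
*Moreover, $\lambda D^2\tilde g$ extends continuously by $0$ to $\{\lambda=0\}$.*

*Proof.* Let $x^*,z^*$ be the first two arguments of $g$ in (4). Put $q^*=\Pi(x^*)p+\alpha_3\lambda y_3$ and $\Phi(\zeta,y)=(x^*,z^*,q^*)$. By the first property in (3), $\tilde g=\int g(\Phi)\varphi\,dy$. Since $\Phi$ is $C^2$, $\tilde g$ is $C^1$.

For $\lambda\ne0$, the matrix $\Phi_y$ is triangular and invertible. Along straight lines in $\zeta$,
$$\dot{\tilde g}=\int \partial_ig(\Phi)\,\dot\Phi^i\varphi\,dy,\qquad
\ddot{\tilde g}=\int \partial_ig(\Phi)\Big(\ddot\Phi^i\varphi-\operatorname{div}_y\big(\varphi\,\dot\Phi^i\,\Phi_y^{-1}\dot\Phi\big)\Big)dy. \tag{10}$$
For smooth $g$, the second formula is one integration by parts. It extends to $g\in C^1$ by approximation, which also shows that $\tilde g$ is $C^2$ for $\lambda\ne0$.

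The natural units are the mollification radii
$$\ell_1=\frac{|\lambda|}{k(V)V},\qquad \ell_2=\frac{|\lambda|}{V'},\qquad \ell_3=|\lambda|.$$
They satisfy $\ell_1V\le C\ell_3$, and hence $\ell_1\le C$. Fix a base point with $\lambda\neq0$, and let $\Pi_0$ be the value of $\Pi$ there. Using the values at the base point, measure

* $x$ and $x^*$ in units of $\ell_1$;
* $z$ and $z^*$ in units of $\ell_2$;
* $\Pi_0p$, $\lambda$, $q^*$ and the values of $g$ in units of $\ell_3$;
* $p-\Pi_0p$ in units of $V$.

We claim that in these units the first and second derivatives of $\Phi$ in $(\zeta,y)$ are bounded, for $|y|\le1$. Move along a line of unit speed. Suppose $\hat x$ is a curve for which $\hat x-x$, $\dot{\hat x}$ and $\ddot{\hat x}$ are $O(\ell_1)$ at the base point. Write
$$\Pi(\hat x)p=\Pi_0p+(\Pi(\hat x)-\Pi_0)p .$$
The last term and its first two derivatives are $O(\ell_1V)=O(\ell_3)$. So the first two derivatives of $\Pi(\hat x)p$ are $O(\ell_3)$.

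Take first $\hat x=x$. Since $V'=|(1,\Pi(x)p,\lambda)|\ge\ell_3$, the function $\log V'$ has two bounded derivatives. So do $\log|\lambda|$, $\log V$ and, by (2), $\log k(V)$. The same therefore holds for each $\log\ell_i$, and hence for $x^*$ and $z^*$ in their units. Now take $\hat x=x^*$. This gives the claim for $q^*$, and it also shows that $|q^*|\le CV'$.

In these units the diagonal entries of $\Phi_y$ are $\pm\alpha_i$, so $\Phi_y^{-1}$ is bounded. By (3) and $|q^*|\le CV'$, the gradient $Dg(\Phi)$ is bounded too. Thus both integrals in (10) are bounded. In the original units, these are the two stated derivative bounds. The bound $|\tilde g|\le CV'$ also follows from $|q^*|\le CV'$. The bounds on $\tilde g$ and $D\tilde g$ extend to $\lambda=0$ by continuity.

Finally, let $\zeta\to(x_1,z_1,p_1,0)$. The first order Taylor polynomial of $g$ at $(x_1,z_1,p_1')$ contributes a $C^2$ function to $\int g(\Phi)\varphi\,dy$. The gradient of the remainder at $\Phi(\zeta,y)$ tends to $0$, uniformly for $|y|\le1$. So the second derivative bound holds for the remainder with a constant tending to $0$. Hence $\lambda D^2\tilde g\to0$. ∎

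*Proof of case (L).* In terms of $\lambda=\sqrt\varepsilon N$ and $t=\sqrt\varepsilon p_\gamma$, the definition of $N$ reads
$$\lambda=t-\sqrt\varepsilon\,\tilde g(x,z,p,\lambda). \tag{11}$$
Since $|\tilde g_\lambda|\le C$, for small $\varepsilon$ this has a unique solution $\lambda(x,z,p)$. The solution is $C^1$, it is $C^2$ off its zero set, and it vanishes where $p_\gamma=g$. Hence $W=|p'|^2+\lambda^2$ fits the boundary.

It remains to check the hypotheses of Lemma 4 for $\Psi=\lambda^2-t^2$. From (11), $|\lambda-t|\le C\sqrt\varepsilon\,(v'+|\lambda|)$. It follows that
$$V'\le C(1+\rho),\qquad |\lambda-t|\le C\sqrt\varepsilon\,(1+\rho),\qquad |\lambda|\le C\sqrt\varepsilon\,v,\qquad V\le Cv. \tag{12}$$
In particular, $|\Psi|\le C\sqrt\varepsilon\,(1+\rho^2)$.

Now let $\rho\ge1$ and $|Y|_*\le1$, and put $\dot\zeta=(Y,\dot\lambda)$. By (12) and $\sqrt\varepsilon\,v\le3\rho$, we have $[\dot\zeta]\le C\rho+|\dot\lambda|$. Differentiate (11) once, and use (9) and Lemma 5. This gives
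$$\dot\lambda=\dot t+O(\sqrt\varepsilon\rho),\qquad [\dot\zeta]\le C\rho .$$
Where $\lambda\neq0$, differentiate again and multiply by $\lambda$:
$$(1+\sqrt\varepsilon\,\tilde g_\lambda)\,\lambda\ddot\lambda=\lambda\ddot t-\sqrt\varepsilon\,\lambda D^2\tilde g[\dot\zeta,\dot\zeta]. \tag{13}$$

By Lemma 5 and (13), $\lambda D^2\lambda$ tends to $0$ at the zeros of $\lambda$. At those zeros, $\lambda D\lambda$ is differentiable with derivative $D\lambda\otimes D\lambda$. So $\lambda^2$ is $C^2$, and we may read $\lambda\ddot\lambda$ as $0$ on the zero set.

Now (13), (12), (9) and Lemma 5 give $\lambda\ddot\lambda=t\ddot t+O(\sqrt\varepsilon\rho^2)$. Therefore
$$\dot\Psi=2(\lambda\dot\lambda-t\dot t)=O(\sqrt\varepsilon\rho^2),\qquad
\ddot\Psi=2(\dot\lambda^2-\dot t^2)+2(\lambda\ddot\lambda-t\ddot t)=O(\sqrt\varepsilon\rho^2).$$
Lemma 4 and Proposition 3 prove case (L). ∎

**Remark.** One could also read Theorem 5.1 of [L] as a statement about any $N$ having the properties listed in [L, Theorem 3.1], rather than the one constructed there. Those properties are then hypotheses, and §3 alone is the proof. For $W=|p'|^2+\varepsilon N^2$ they give the boundary fit, the bound $W<M^2$ for $\rho\le M/2$, (W1) and (W2). For $\rho\ge1$ they also give, by the product rule,
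$$W_{pp}[P,P]\ge|P|^2_\varepsilon,\qquad |W_{zp}\cdot P|\le C\sqrt\varepsilon\,\rho|P|_\varepsilon,\qquad |W_{zz}|\le C\sqrt\varepsilon\,\rho^2,$$
$$\rho|W_{xp}|+|W_{xz}|\le C_\varepsilon k(v)\rho^2,\qquad |W_{xx}|\le C_\varepsilon k(v)^2\rho^2 .$$
Then (W3) follows from Cauchy's inequality.

## References

[D] G. C. Dong, *Initial and nonlinear oblique boundary value problems for fully nonlinear parabolic equations*, J. Partial Differential Equations Ser. A 1 (1988), no. 2, 12–42.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[L] G. M. Lieberman, *Gradient estimates for oblique derivative problems via the maximum principle*, arXiv:1801.05067 (2018).

[L1] G. M. Lieberman, *Gradient estimates for solutions of nonuniformly elliptic oblique derivative problems*, Nonlinear Anal. 11 (1987), 49–61.

[L2] G. M. Lieberman, *The conormal derivative problem for non-uniformly parabolic equations*, Indiana Univ. Math. J. 37 (1988), 23–72.

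[L3] G. M. Lieberman, *Gradient estimates for elliptic oblique derivative problems via the maximum principle*, Adv. Differential Equations 25 (2020), 709–754.

[LT] G. M. Lieberman and N. S. Trudinger, *Nonlinear oblique boundary value problems for nonlinear elliptic equations*, Trans. Amer. Math. Soc. 295 (1986), 509–546.

[S] J. Serrin, *Gradient estimates for solutions of nonlinear elliptic and parabolic equations*, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 565–601.

[U] J. Urbas, *Oblique boundary value problems for equations of Monge–Ampère type*, Calc. Var. Partial Differential Equations 7 (1998), 19–39.
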